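\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of two-sided bounds for degenerate processes with polynomial drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\it Abstract:}
We give a short proof of the two-sided estimates of Cinti, Menozzi and Polidoro for the joint density of a Brownian motion and the time integral of its $k$-th power. The upper bounds come from a one-dimensional van der Corput inequality. The lower bounds come from the Cameron--Martin formula and the intermediate value theorem. Neither Malliavin calculus nor Harnack inequalities are used, and the bounds obtained match wherever the density is positive. They also show that the original statement is false on part of its stated range. We give the counterexamples and the corrected hypotheses.

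\section{Introduction}

Let $W$ be a standard Brownian motion in $\R^n$. For $x=(x_{1,n},x_{n+1})\in\R^n\times\R$, consider the process
\begin{equation}\label{proc}
X^{1,n}_t=x_{1,n}+W_t,\qquad X^{n+1}_t=x_{n+1}+\int_0^tV(X^{1,n}_s)\,ds,
\end{equation}
where $V$ is either of the two polynomials
\[
V(z)=|z|^k\quad(k\ge2\text{ even}),\qquad\qquad V(z)=\sum_{i=1}^nz_i^k\quad(k\ge1).
\]
Its generator $\frac12\Delta_{x_{1,n}}+V(x_{1,n})\partial_{x_{n+1}}$ satisfies H\"ormander's condition only with the help of the drift. When $k$ is even the last component increases, so the density $p(t,x,\cdot)$ of $X_t$ lives on a half space.

For $k=1$ the process is Gaussian and $p$ was computed by Kolmogorov \cite{Ko}; see Delarue and Menozzi \cite{DM} for extensions to variable coefficients. For $k=2$ there are explicit Laplace transforms, as in Kac \cite{Ka}. General $k$ was treated by Cinti, Menozzi and Polidoro \cite[Theorem 2.1]{CMP}, who distinguish a heavy-tailed regime, a Gaussian regime and a regime near the boundary of the support. Their upper bounds use Malliavin weights, chaos expansions and local times. Their lower bounds use potential theory, a lifting to a homogeneous Lie group and Harnack chains, with a separate Malliavin argument in the Gaussian regime. The method is surveyed in \cite{CP}. We know of no other proof.

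Here we prove one estimate that covers all regimes (Theorem \ref{main}), and read off the bounds of \cite{CMP} from it (Theorem \ref{cmp}). One point must be made at the outset: \emph{the theorem of \cite{CMP} cannot be proved exactly as printed}. Its part (i) needs a stronger hypothesis, its part (iii) needs $k$ even, and its part (ii) fails in the linear case when $n\ge7$; see Remark \ref{false}. All references to \cite{CMP} are to the arXiv text.

\medskip

After conditioning on $X^{1,n}_t$, the problem is to estimate the density $q$ of a polynomial functional $Y$ of a Brownian bridge. This takes two steps.

For the upper bound, we freeze the whole bridge except for its midpoint displacements on $2k+1$ disjoint time intervals. Then $Y$ is a sum of independent polynomials, each in one Gaussian variable and each with a \emph{deterministic} leading coefficient. Van der Corput's inequality shows that $q$ is Lipschitz, and a Lipschitz density is bounded by a multiple of the square root of either tail probability. The deterministic leading coefficient is what removes the need to invert a Malliavin covariance.

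For the lower bound at a point $y$, we exhibit two shifts of the bridge, one taking $Y$ below $y$ and the other above. Along the segment joining them, $Y$ must cross $y$. Averaging the Cameron--Martin formula over this segment bounds $q(y)$ from below. Two explicit families of shifts suffice for all regimes.

\medskip

The ingredients are not new. Studying a Gaussian functional along finitely many Cameron--Martin directions is the fibering method of Davydov and Lifshits \cite{DL}. Lifshits \cite{Li} used it to bound densities of integral functionals of Brownian motion, and his paper is the closest to ours in method. Lemma \ref{vdc} is a standard form of van der Corput's inequality; see \cite{SW,CW,GM}. Passing from a Lipschitz bound to a pointwise bound is Landau's interpolation argument. The link between positivity of a density and Cameron--Martin paths is familiar from Ben Arous and L\'eandre \cite{BL}, and estimating small balls by a Laplace transform is classical \cite{LS}. From \cite{CMP} we take the conditioning on the endpoint, the reduction of upper bounds to tail probabilities, the exit argument in Lemma \ref{tails}(b), and the idea of the path in Lemma \ref{barriers}(c).

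Section \ref{s:results} contains the statements. Section \ref{s:tools} collects the tools. The upper bounds are proved in Section \ref{s:upper}. The lower bounds are proved in Section \ref{s:lower}, which ends with the deduction of Theorem \ref{cmp}.

\section{Main Results}\label{s:results}

The letters $c,C$ denote positive constants that may change from line to line. They depend only on $n$, $k$ and the parameters $\kappa,\eps,\bar C,K$ when these are present. The notation $f\asymp A\exp(-J)$ means
\[
C^{-1}A\exp(-CJ)\le f\le CA\exp(-J/C).
\]
Two quantities are \emph{comparable} if their ratio lies between $c$ and $C$.

We first remove the time variable. Given $t>0$ and $x,\xi\in\R^{n+1}$, put
\[
a=\frac{x_{1,n}}{\sqrt t},\qquad b=\frac{\xi_{1,n}}{\sqrt t},\qquad y=\frac{\xi_{n+1}-x_{n+1}}{t^{1+k/2}}.
\]
Let $B_s=W_s-sW_1$, $0\le s\le 1$, be the Brownian bridge, and set
\[
m(s)=(1-s)a+sb,\qquad F(f)=\int_0^1V(f(s))\,ds,\qquad Y=F(m+B).
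\]
Proposition \ref{lip} shows that $Y$ has a density $q$ which is jointly continuous in $(a,b,y)$. By Brownian scaling and conditioning on the endpoint, the continuous version of $p$ is given by
\begin{equation}\label{scaling}
\bar p:=t^{\frac{n+k}2+1}\,p(t,x,\xi)=(2\pi)^{-n/2}e^{-|a-b|^2/2}\,q(y).
\end{equation}
For even $k$ it vanishes when $y\le0$, so in that case we assume $y>0$ throughout.

The estimate is expressed through the quantities
\begin{gather*}
R=\max_{1\le i\le n}\max(|a_i|,|b_i|),\qquad r=1+R,\qquad \mu=F(m),\qquad\Delta=|y-\mu|,\\
d=\min\Big(\frac{\Delta}{r^{k-1}},\ \Delta^{1/k}\Big),\qquad\quad S=\frac{R^{k+2}}y+\frac1{y^{2/k}}\quad(k\text{ even}).
\end{gather*}
To see where they come from, take $n=1$, $k=2$ and $a=b$, so that $Y=a^2+2a\int B+\int B^2$. A deviation $\Delta$ from $\mu=a^2$ can be produced by the linear term, with a bridge of size $\Delta/|a|$, or by the quadratic term, with a bridge of size $\Delta^{1/2}$. The number $d$ records the cheaper option. For $Y$ to be very small, the path must reach the origin quickly and then stay near it. These two costs are the two terms of $S$.

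\begin{theorem}\label{main}
Fix $0<\kappa\le\kappa_0:=8^{-k-1}$, and let
\[
J=\begin{cases}S&\text{if $k$ is even and $y\le\kappa r^k$},\\ d^2&\text{otherwise}.\end{cases}
\]
Then $q(y)\asymp r^{1-k}\exp(-J)$. Equivalently, for all $t>0$,
\[
p(t,x,\xi)\asymp\frac1{t^{\frac{n+3}2}\big(\sqrt t+|x_{1,n}|+|\xi_{1,n}|\big)^{k-1}}\exp\Big(-\frac{|\xi_{1,n}-x_{1,n}|^2}t-J\Big).
\]
\end{theorem}

The prefactor is the one indicated in the last remark of \cite{CMP}. To compare with the main theorem of that paper, write
\begin{gather*}
M_j=|a|^j+|b|^j,\qquad\Psi=V(a)+V(b),\\
\alpha_-=2^{-k-4},\qquad\alpha_+=\frac{2^{k-1}}{k+1},\qquad\alpha_*=2+\alpha_+ .
\end{gather*}
In our variables, \cite[Theorem 2.1]{CMP} makes three assertions, for a fixed $\bar C>0$.
\begin{itemize}
\item[(i)] If $|y-\alpha_*M_k|\ge\bar CM_{k-1}$, then, with $I_\pm=|a-b|^2+|y-\alpha_\pm\Psi|^{2/k}$,
\begin{equation}\label{heavy}
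C^{-1}\exp(-CI_-)\le\bar p\le C\exp(-I_+/C).
\end{equation}
\item[(ii)] If $|y-\alpha_*M_k|\le\bar CM_{k-1}$ and $\max(|a|,|b|)\ge K$, with $K$ large enough, then
\[
\bar p\asymp\frac1{M_{k-1}}\exp\Big(-|a-b|^2-\frac{|y-\Psi|^2}{M_{k-1}^2}\Big).
\]
\item[(iii)] If $|y|\le K$, with $K$ small enough, then
\[
\bar p\asymp\exp\Big(-\frac{M_{k+2}}{|y|}-\frac1{|y|^{2/k}}\Big).
\]
\end{itemize}

\begin{theorem}\label{cmp}
These assertions hold in the following form.
\begin{itemize}
\item[\rm(i)] Fix $\eps>0$. The upper bound in \eqref{heavy} holds if $|y-\mu|\ge\eps M_k$, and everywhere if $k=1$. The lower bound holds if $|y-\alpha_-\Psi|\ge\eps M_k$ and, for even $k$, $y\ge\eps(1+M_k)$.

In particular, for $k\ge2$ both bounds hold if $|y|\ge\alpha_*M_k$ and, for even $k$, $y\ge K$, where $K>0$ is any fixed number.
\item[\rm(ii)] Assertion {\rm(ii)} holds as stated if $k\ge2$, or if $k=1$ and $n\le6$. For all $k$ and $n$, it also holds with $\alpha_*M_k$ and $\Psi$ both replaced by $\mu$. The threshold for $K$ depends on $n,k,\bar C$.
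\item[\rm(iii)] Assertion {\rm(iii)} holds as stated for even $k$, with any $K\le\kappa_0$.
\end{itemize}
\end{theorem}

Thus, for even $k$, it is enough to drop the absolute value in the hypothesis of (i) and to exclude from (i) the range already covered by (iii). The second form of (ii) is centred at the typical value of $Y$. It is the Gaussian regime described informally in \cite[Section 2]{CMP}.

\begin{remark}\label{false}
None of the restrictions in Theorem \ref{cmp} can be removed. In the first four examples $a=b=(R,0,\dots,0)$, so that $\mu=R^k$ and $\Psi=M_k=2R^k$. In (a)--(c) the printed hypothesis of (i) is eventually satisfied, whatever $\bar C$ is. The true behaviour of $\bar p$ is taken from Theorem \ref{main}.
\begin{itemize}
\item[(a)] Let $k\ge2$, $y=\mu$ and $R\to\infty$. Then $\bar p\ge cR^{1-k}$. Since $2\alpha_+\ne1$, the upper bound in \eqref{heavy} would give $\bar p\le Ce^{-cR^2}$.
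\item[(b)] Let $y=\alpha_-\Psi$ and $R\to\infty$. Then $\bar p\le Ce^{-cR^2}$, whereas the lower bound in \eqref{heavy} would give $\bar p\ge c$.
\item[(c)] Let $k$ be even, $R=y^2$ and $y\downarrow0$. Then $\bar p\to0$, whereas the lower bound in \eqref{heavy} would give $\bar p\ge c$. So the printed (i) and (iii) contradict each other.
\item[(d)] Let $k$ be odd, $R=0$ and $y\to0$. Then $\bar p\ge c$, whereas (iii) would give $\bar p\to0$.
\item[(e)] Let $k=1$ and $n\ge7$. Since $\alpha_*=5/2<\sqrt n$, there are arbitrarily large $a=b$ with $\Psi=\alpha_*M_1$. At $y=\Psi$, assertion (ii) would give $\bar p\ge c$. But $d=\Psi/2\to\infty$, so $\bar p\to0$.
\end{itemize}
In all the excluded zones, Theorem \ref{main} supplies the correct two-sided estimate.
\end{remark}

\section{Some Basic Tools}\label{s:tools}

\subsection{Normalization}

Permuting the coordinates or exchanging $a$ and $b$ does not change the law of $Y$. Replacing $(a,b)$ by $(-a,-b)$ changes $Y$ in law to $(-1)^kY$, and $\mu$ to $(-1)^k\mu$. In proving Theorem \ref{main} we may therefore assume that $a_1=R$. The first component of $m$ then satisfies
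\begin{equation}\label{m1}
m^1(s)\ge R/2\qquad\text{for }0\le s\le1/4.
\end{equation}
Both choices of $V$ are monic of degree $k$ in $z_1$, and
\begin{equation}\label{V}
\partial_1V(z)\ge|z_1|^{k-1}\ \text{ if $z_1\ge0$ or $k$ is odd},\qquad V(z)\ge z_1^k\ \text{ if $k$ is even}.
\end{equation}
Let $\|\cdot\|$ be the supremum norm on continuous paths $[0,1]\to\R^n$. We have $\|m\|\le\sqrt n\,R$, and the mean value theorem gives
\begin{equation}\label{Flip}
|F(f+w)-F(f)|\le C\|w\|\,(\|f\|+\|w\|)^{k-1}.
\end{equation}
Finally, the definition of $d$ says that $\Delta=\max(dr^{k-1},d^k)$, so
\begin{equation}\label{dD}
\Delta\le d(r+d)^{k-1}\le2^{k-1}\Delta.
\end{equation}

\subsection{The Brownian bridge}

Let $H$ be the space of absolutely continuous $h:[0,1]\to\R^n$ with $h(0)=h(1)=0$ and $|h|_H^2=\int_0^1|h'|^2<\infty$. Note that $\|h\|\le|h|_H$. The variables $B(h)=\int_0^1\langle h',dW\rangle$ are centred Gaussian, with $\E[B(g)B(h)]=\langle g,h\rangle_H$ and $\E[B_s\,B(h)]=h(s)$. We use four textbook facts; see \cite{Bo,LS}.
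\begin{itemize}
\item[\bf(B1)] $\P(\sup_{s\le\tau}|B_s|\ge u)\le Ce^{-cu^2/\tau}$ for $0<\tau\le1$ and $u\ge0$.
\item[\bf(B2)] There is $C_0=C_0(n)$ such that $\P(\|B\|\le1/T)\ge e^{-C_0T^2}$ for $T\ge1$.
\item[\bf(B3)] (Cameron--Martin.) For $h\in H$ and measurable $\Phi\ge0$,
\[
\E\,\Phi(B)=\E\big[\Phi(B+h)\,e^{-B(h)-|h|_H^2/2}\big].
\]
\item[\bf(B4)] The coefficients $\sqrt2\int_0^1B^1_s\sin(j\pi s)\,ds$, $j\ge1$, are independent centred Gaussian variables with variances $(j\pi)^{-2}$.
\end{itemize}
The first two follow from the same bounds for $W$, since $|B_s|\le|W_s|+s|W_1|$.

For an interval $I\subset[0,1]$, define the tent function
\[
\phi_I(s)=|I|^{-1/2}\operatorname{dist}(s,\R\setminus I),\qquad h_I=(\phi_I,0,\dots,0).
\]
Then $|h_I|_H=1$ and $\|h_I\|=|I|^{1/2}/2$. If $I=[u,v]$, we have $B(h_I)=|I|^{-1/2}(2B^1_{(u+v)/2}-B^1_u-B^1_v)$, and hence
\begin{equation}\label{tent}
\|B(h_I)\,h_I\|\le2\|B\|.
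\end{equation}

\subsection{Van der Corput's inequality}

\begin{lemma}\label{vdc}
Let $Z$ be a standard Gaussian variable, let $Q(z)=\sum_{j=0}^k\beta_jz^j$ be a real polynomial with $\beta_k\neq0$, and let $A=\max_{1\le j\le k}|\beta_j|$. Then
\[
\big|\E\,e^{iQ(Z)}\big|\le C(1+A)^{-1/k}.
\]
\end{lemma}

\begin{proof}
We may assume $\eta:=A^{-1/k}\le1/2$. Let $\gamma$ be the density of $Z$. Factor $Q'(z)=k\beta_k\prod_{j=1}^{k-1}(z-\zeta_j)$ over $\mathbb C$. Expanding the product shows that $A\le k|\beta_k|\prod_j(1+|\zeta_j|)$.

The set $E_j=\{z\in\R:|z-\zeta_j|\le\eta(1+|\zeta_j|)\}$ is an interval of length at most $2\eta(1+|\zeta_j|)$. On it $1+|\zeta_j|\le2(1+|z|)$, so $\gamma\le C/(1+|\zeta_j|)$. Hence $\int_{E_j}\gamma\le C\eta$.

Outside $\bigcup_jE_j$ we have $|Q'|\ge A\eta^{k-1}=1/\eta$. The derivative of $\gamma/Q'$ vanishes only at the zeros of $zQ'+Q''$, a polynomial of degree $k$. So the complement of $\bigcup_jE_j$ splits into at most $2k$ intervals on which $\gamma/Q'$ is monotone and bounded by $\eta$ in absolute value. On each of them, integration by parts gives $|\int e^{iQ}\gamma\,dz|=|\int(\gamma/Q')\,d(e^{iQ})|\le4\eta$.
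\end{proof}

\section{Fourier Decay and Upper Bounds}\label{s:upper}

\subsection{From tails to the density}

\begin{proposition}\label{lip}
The variable $Y$ has a density $q$, jointly continuous in $(a,b,y)$, and
\begin{equation}\label{landau}
q(y)\le Cr^{1-k}\min\big(\P(Y\le y),\,\P(Y\ge y)\big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Divide $[0,1/4]$ into $2k+1$ equal intervals $I_j$, and set
\[
Z_j=B(h_{I_j}),\qquad w=B-\sum_jZ_jh_{I_j}.
\]
The $h_{I_j}$ are orthonormal in $H$, so the $Z_j$ are independent standard Gaussian variables. They are uncorrelated with $w$, hence independent of it. The tents have disjoint supports, up to endpoints. Therefore $\|w\|\le3\|B\|$ by \eqref{tent}, and
\[
Y=F(m+w)+\sum_jQ_j(Z_j),\qquad Q_j(z)=\int_{I_j}\big[V(m+w+zh_{I_j})-V(m+w)\big]\,ds.
\]
The coefficient of $z^k$ in $Q_j$ is the positive constant $\int\phi_{I_j}^k$. The coefficient of $z$ is $\int\partial_1V(m+w)\,\phi_{I_j}$. By \eqref{m1} and \eqref{V}, the latter is at least $cR^{k-1}$ if $\|w\|\le R/4$. So each $Q_j$ has a coefficient of positive degree which is at least $c\sigma$, where
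\[
\sigma=r^{k-1}\ \text{ if }\|w\|\le R/4,\qquad\sigma=1\ \text{ otherwise}.
\]
Condition on $w$ and apply Lemma \ref{vdc} to each of the $2k+1$ independent terms. This gives
\[
\big|\E\,e^{i\lambda Y}\big|\le C\,\E\big[(1+\sigma|\lambda|)^{-2-1/k}\big],\qquad\lambda\in\R.
\]
Since $\sigma\ge1$, Fourier inversion and dominated convergence yield a jointly continuous density $q$, of class $C^1$ in $y$. Moreover, by (B1),
\[
|q'|\le\int_\R|\lambda|\,\big|\E\,e^{i\lambda Y}\big|\,d\lambda\le C\,\E[\sigma^{-2}]\le C\big(r^{2-2k}+\P(\|B\|>R/12)\big)\le Cr^{2-2k}=:\Lambda.
\]
Thus $q(y\pm u)\ge q(y)-\Lambda u$ for $u\ge0$. Integrating over $0\le u\le q(y)/\Lambda$ shows that each of the two tails at $y$ is at least $q(y)^2/(2\Lambda)$. This is \eqref{landau}.
\end{proof}

\subsection{Tail estimates}

\begin{lemma}\label{tails}
{\rm(a)} For every $y$, $\ \min\big(\P(Y\le y),\P(Y\ge y)\big)\le Ce^{-cd^2}$.

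{\rm(b)} If $k$ is even and $0<y\le\kappa_0r^k$, then $\P(Y\le y)\le Ce^{-cS}$.
\end{lemma}

\begin{proof}
(a) We may assume $\Delta>0$. By \eqref{Flip} and \eqref{dD}, there is $c>0$ such that $\|B\|\le cd$ implies $|Y-\mu|<\Delta$. One of the events $\{Y\le y\}$, $\{Y\ge y\}$ forces $|Y-\mu|\ge\Delta$, and hence $\|B\|>cd$. Now apply (B1).

(b) Put $f=m^1+B^1$, so that $Y\ge\int_0^1f^k$ by \eqref{V}. It is enough to prove the bound with $S$ replaced by each of its two terms, and then take the geometric mean.

For the first term, assume $R>0$ and let $\tau=4^ky/R^k$. Suppose that $\tau\le1/4$. If $\sup_{s\le\tau}|B_s|<R/4$, then \eqref{m1} gives $Y>\tau(R/4)^k=y$. So (B1) yields
\[
\P(Y\le y)\le Ce^{-cR^2/\tau}=C\exp\big(-c\,4^{-k}R^{k+2}/y\big).
\]
Suppose instead that $\tau>1/4$. Then $R<1$, because $R\ge1$ would give $\tau\le8^k\kappa_0=1/8$. Hence $R^{k+2}/y=4^kR^2/\tau\le4^{k+1}$, and the bound is trivial.

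For the second term, let $f_j$ be the sine coefficients of $f$, normalized as in (B4). By the inequalities of Jensen and Bessel, $Y\le y$ implies $\sum_{j\le N}f_j^2\le y^{2/k}$ for every $N$. A Gaussian variable $G$ of variance $v$, whatever its mean, satisfies $\E\,e^{-\lambda G^2}\le(1+2\lambda v)^{-1/2}$ for $\lambda\ge0$. With $\lambda=\pi^2N^2$ and $j\le N$, this gives $\E\,e^{-\lambda f_j^2}\le3^{-1/2}\le e^{-1/2}$. By independence and Markov's inequality,
\[
\P(Y\le y)\le\exp\big(\pi^2N^2y^{2/k}-N/2\big).
\]
For $N=\lfloor y^{-2/k}/(4\pi^2)\rfloor$ the right side is at most $e^{-N/4}\le C\exp(-cy^{-2/k})$.
\end{proof}

\subsection{Derivation of the upper bounds}

Inserting Lemma \ref{tails} into \eqref{landau}, we obtain
\begin{equation}\label{upper}
q(y)\le Cr^{1-k}e^{-cd^2}\qquad\text{for every }y,
\end{equation}
and also $q(y)\le Cr^{1-k}e^{-cS}$ if $k$ is even and $y\le\kappa_0r^k$. This is the upper bound of Theorem \ref{main}.

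\section{Barriers and Lower Bounds}\label{s:lower}

Fix $y$ and let $T\ge1$. Call $g\in H$ a \emph{lower $T$-barrier} if $|g|_H\le T$ and
\[
F(m+g+w)\le y\qquad\text{for every continuous $w$ with }\|w\|\le1/T.
\]
An \emph{upper $T$-barrier} is defined in the same way, with $F(m+g+w)\ge y$. A $T$-barrier is also a $T'$-barrier for every $T'\ge T$.

\begin{lemma}\label{cross}
If there are both a lower and an upper $T$-barrier, then $q(y)\ge c\,r^{1-k}e^{-CT^2}$.
\end{lemma}

\begin{proof}
Let $g_0$ and $g_1$ be the two barriers, and put $g_\theta=(1-\theta)g_0+\theta g_1$ for $0\le\theta\le1$. With $L=(2C_0+4)^{1/2}$, consider the event
\[
\mathcal A=\big\{\|B\|\le1/T,\ \ B(g_0)\le LT^2,\ \ B(g_1)\le LT^2\big\}.
\]
By (B2) and the Gaussian tail bound,
\[
\P(\mathcal A)\ge e^{-C_0T^2}-2e^{-L^2T^2/2}\ge\tfrac12e^{-C_0T^2}.
\]
On $\mathcal A$ we have $B(g_\theta)+|g_\theta|_H^2/2\le(L+1)T^2$ for all $\theta$. Apply (B3) with $h=g_\theta$ and integrate in $\theta$. For $\delta>0$ this gives
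\[
\P(|Y-y|\le\delta)\ge e^{-(L+1)T^2}\,\E\Big[\mathbf 1_{\mathcal A}\int_0^1\mathbf 1_{\{|F(m+B+g_\theta)-y|\le\delta\}}\,d\theta\Big].
\]
On $\mathcal A$, the function $\theta\mapsto F(m+B+g_\theta)$ takes the value $y$, by the intermediate value theorem. By \eqref{Flip}, its Lipschitz constant is at most $\Lambda:=Cr^{k-1}T^k$. The inner integral is therefore at least $\delta/\Lambda$ when $\delta\le\Lambda/2$. Divide by $2\delta$ and let $\delta\to0$. Since $q$ is continuous,
\[
q(y)\ge\frac{e^{-(L+1+C_0)T^2}}{4\Lambda}\ge c\,r^{1-k}e^{-CT^2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{barriers}
There are $T_0,T_1\ge1$, with $T_0\le C(1+d)$ and, for even $k$, $T_1^2\le C(r^2+S)$, such that:
\begin{itemize}
\item[\rm(a)] there is always an upper $T_0$-barrier;
\item[\rm(b)] there is a lower $T_0$-barrier if $k$ is odd or $T_0\le R$;
\item[\rm(c)] there is a lower $T_1$-barrier if $k$ is even.
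\end{itemize}
\end{lemma}

\begin{proof}
(a), (b). Let $\phi=\phi_{[0,1/4]}$ and $h=h_{[0,1/4]}$, so that $0\le\phi\le1/4$. We show that $\pm T_0h$ are the required barriers. Let $T\ge1$. For the minus sign, assume that $k$ is odd or $T\le R$. Then, by \eqref{m1}, the first inequality in \eqref{V} applies at $m(s)\pm uh(s)$ for all $s\le1/4$ and $0\le u\le T$. Hence
\begin{align*}
\pm\big(F(m\pm Th)-\mu\big)&=\int_0^{1/4}\phi\int_0^T\partial_1V(m\pm uh)\,du\,ds\\
&\ge\int_0^{1/4}\phi\int_0^T|m^1\pm u\phi|^{k-1}\,du\,ds\\
&\ge cT\int_0^{1/4}\phi\,(m^1+T\phi)^{k-1}\,ds\ \ge\ c_1T(r+T)^{k-1}.
\end{align*}
The second inequality is the bound $\int_0^1|v_0+\theta v_1|^{k-1}d\theta\ge c(|v_0|+|v_1|)^{k-1}$ for real $v_0,v_1$, which holds by homogeneity and compactness. The last one uses \eqref{m1} and $T\ge1$.

By \eqref{Flip}, adding a path $w$ with $\|w\|\le1$ changes $F(m\pm Th)$ by at most $C_1(r+T)^{k-1}$. Take
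\[
T=T_0:=\max\Big(1,\frac{1+C_1}{c_1}\Big)(1+d).
\]
Then $T_0\ge d$ and $c_1T_0-C_1\ge d$, so \eqref{dD} gives
\[
\pm\big(F(m\pm T_0h+w)-\mu\big)\ge d(r+d)^{k-1}\ge|y-\mu|.
\]
This proves (a) and (b).

(c) We send the path to the origin and keep it there. For $0<\tau\le1/2$, let
\[
\psi(s)=\min\Big(1,\frac s\tau,\frac{1-s}\tau\Big),\qquad g=-\psi m.
\]
Then $g\in H$ and $|g|_H^2\le CR^2/\tau$. The path $m+g$ vanishes on $[\tau,1-\tau]$ and is bounded by $\sqrt n\,R$, so
\[
F(m+g+w)\le C_2\big(\tau R^k+\|w\|^k\big).
\]
Choose $\tau=\min\big(1/2,\,y/(2C_2R^k)\big)$, with $\tau=1/2$ if $R=0$. Then $|g|_H^2\le C(R^2+R^{k+2}/y)$, and $F(m+g+w)\le y$ whenever $\|w\|\le(y/(2C_2))^{1/k}$. So $g$ is a lower $T_1$-barrier for $T_1^2=C(r^2+S)$, with $C$ large enough.
\end{proof}

\subsection*{Completion of the proofs}

We shall use twice the following observation:
\begin{equation}\label{rS}
r^2\le C(1+S)\qquad\text{if $k$ is even and }y\le\kappa_0r^k.
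\end{equation}
Indeed, if $R\ge1$ then $y\le R^k$, and so $R^2\le S$.

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound was proved in Section \ref{s:upper}. For the lower bound we combine Lemmas \ref{cross} and \ref{barriers}. If $k$ is odd or $T_0\le R$, they give
\begin{equation}\label{low1}
q(y)\ge c\,r^{1-k}e^{-Cd^2}.
\end{equation}
If $k$ is even, they give, with $T=\max(T_0,T_1)$,
\begin{equation}\label{low2}
q(y)\ge c\,r^{1-k}e^{-C(d^2+r^2+S)}.
\end{equation}
Odd $k$ is settled by \eqref{low1}, so let $k$ be even.

If $y\le\kappa r^k$, then $d\le\Delta^{1/k}\le Cr$. By \eqref{rS}, $d^2+r^2+S\le C(1+S)$, and \eqref{low2} is the required bound.

If $y>\kappa r^k$ and $T_0\le R$, the required bound is \eqref{low1}.

If $y>\kappa r^k$ and $T_0>R$, then $S\le R^2/\kappa+\kappa^{-2/k}\le Cr^2$ and $r\le C(1+d)$. Hence $d^2+r^2+S\le C(1+d^2)$, and \eqref{low2} is again the required bound.

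The estimate for $p$ follows from \eqref{scaling}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cmp}]
We use \eqref{scaling} throughout. Each $M_j$ is comparable to $R^j$. Let $\nu=1$ if $k\ge2$ and $\nu=\sqrt n$ if $k=1$. Then $|V(z)|\le\nu|z|^k$, and by convexity of $|z|^k$,
\begin{equation}\label{nu}
|\Psi|\le\nu M_k,\qquad|\mu|\le\nu M_k/2.
\end{equation}

(i) Suppose that $\Delta\ge\eps M_k$. Then $|y-\alpha_+\Psi|\le C\Delta$. If moreover $\Delta\ge1$, then $r\le C\Delta^{1/k}$, so $d\ge c\Delta^{1/k}$. In all cases $|y-\alpha_+\Psi|^{2/k}\le C(1+d^2)$, and the upper bound follows from \eqref{upper}. For $k=1$ no hypothesis is needed, because $\alpha_+\Psi=\mu$ and $d=\Delta$.

Now suppose that $D:=|y-\alpha_-\Psi|\ge\eps M_k$ and, for even $k$, that $y\ge\eps(1+M_k)$. For a small enough $\kappa$, Theorem \ref{main} applies with $J=d^2$. Since $\Delta\le CD$ and $R^k\le CD$, we have $d^2\le CD^{2/k}$ and $r^{1-k}\ge c\exp(-CD^{2/k})$. This gives the lower bound.

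If $k\ge2$ and $|y|\ge\alpha_*M_k$, then $\Delta\ge M_k$ and $D\ge M_k$, by \eqref{nu} and $\alpha_*>2$. If in addition $y\ge K$, then $y\ge\frac12\min(K,1)(1+M_k)$. This proves the last claim of (i).

(ii) In the cases listed, $\nu<\alpha_*$. For large $K$, the numbers $r$ and $R$ are comparable and $\bar CM_{k-1}\le(\alpha_*-\nu)M_k/2$. By \eqref{nu}, the numbers $y$, $y-\Psi$ and $y-\mu$ are then all comparable to $R^k$. So Theorem \ref{main} applies with $J=d^2$ for a small enough $\kappa$. Both $d$ and $|y-\Psi|/M_{k-1}$ are comparable to $R$, and $r^{k-1}$ is comparable to $M_{k-1}$. This is assertion (ii).

In the version centred at $\mu$, both $d$ and $|y-\mu|/M_{k-1}$ are bounded. For even $k$, \eqref{m1} and \eqref{V} give $\mu\ge(R/2)^k/4$, so $y\ge\mu/2\ge cr^k$ when $K$ is large. Theorem \ref{main} again applies with $J=d^2$, and gives the claim.

(iii) Here $y\le\kappa_0\le\kappa_0r^k$, so Theorem \ref{main} applies with $\kappa=\kappa_0$ and $J=S$. This is comparable to $M_{k+2}/y+y^{-2/k}$. The remaining factor $r^{1-k}e^{-|a-b|^2/2}$ lies between $e^{-Cr^2}$ and $1$, and by \eqref{rS} it is absorbed into the constants.
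\end{proof}

\end{document}
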